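# A short proof that the Oka-Grauert property is equivalent to finite excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lárusson proved that a complex manifold $X$ has the Oka-Grauert property exactly when the spaces of holomorphic maps from Stein manifolds to $X$ satisfy excision for finite Stein covers. We give an elementary proof, based on a partition of unity and a covering lemma for dyadic cubes. It needs no Brown-Gersten descent, Stein neighbourhoods, holomorphic retractions or Whitney decomposition.

## 1. Introduction

This note gives a short proof of the main theorem of Lárusson's paper [9], which characterizes the conclusion of Gromov's Oka principle in terms of holomorphic maps alone.

Gromov [7] showed that if a complex manifold $X$ admits a dominating spray, then for each Stein manifold $S$, the holomorphic maps $S\to X$ account for the entire weak homotopy type of the space of continuous maps. In [9] this conclusion is called the *Oka-Grauert property*. It is shown there to be equivalent to *finite excision*, a sheaf axiom up to homotopy for finite covers by Stein open sets [9, Thm. 2.1, restated as Thm. 4.3(1)]. A sequel characterizes the property by fibrancy in a model category [10, Thm. 9], but does not give another proof of the statement about finite covers.

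The proof in [9] has a topological and a geometric part. The topological part establishes excision for continuous maps, using model structures on simplicial presheaves and a theorem of Brown and Gersten [3]. The geometric part realizes a Stein manifold as a holomorphic retract of a Stein domain in Euclidean space, by Siu's theorem [14]. It then extracts from Whitney's decomposition [15, VI.1] a finite cover of that domain by disjoint unions of cubes.

We keep two ideas from [9]: comparing the holomorphic and continuous homotopy limits, and covering by disjoint unions of cubes. The topological part becomes a single explicit homotopy (Proposition 3.1). That a direct argument should exist was anticipated in [9, §3], and the homotopy is Segal's [13, Prop. 4.1], transposed to mapping spaces; see also Dugger and Isaksen [6]. Our contribution is the simplification of the geometric part. One covering lemma, proved in a few lines (Lemma 3.2), replaces both Whitney's decomposition and Siu's theorem. We apply it twice: to pass from convex sets to Stein open subsets of $\mathbb C^n$, and to pass from these to all Stein manifolds.

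The lemma is a version with cubes of Ostrand's covering theorem in dimension theory [12]. Its proof borrows from harmonic analysis the device of $d+1$ shifted dyadic grids in $\mathbb R^d$, due to Mei [11] and Conde [5]. The progression from convex sets to open sets to manifolds is familiar from Bredon's proof of de Rham's theorem [2, V.9]. His covers use the shells of an exhaustion function, which need not be Stein.

The theorem is proved in Section 2, using the two independent elementary results of Section 3. From homotopy theory we quote only the definition and homotopy invariance of homotopy limits.

Our conventions are as follows. Manifolds are second countable and may be disconnected or empty. The spaces $\mathcal O(S,X)$ and $\mathcal C(S,X)$ of holomorphic and continuous maps have the compact-open topology. We use these standard facts about Stein manifolds [8, Chs. II, V].

- Convex open subsets of $\mathbb C^N$ are Stein.
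- Closed complex submanifolds, finite products and countable disjoint unions of Stein manifolds are Stein. Hence so is a finite intersection of Stein open subsets of a manifold, being a closed submanifold of their product.
- A connected Stein manifold is biholomorphic to a closed complex submanifold of some $\mathbb C^N$. (Even this can be avoided, as we explain after the proof.)

## 2. Finite excision characterizes the Oka-Grauert property

Fix a complex manifold $X$. Call a complex manifold $S$ *good* if the inclusion
$$\mathcal O(S,X)\hookrightarrow\mathcal C(S,X)$$
is a weak homotopy equivalence. By definition, $X$ has the *Oka-Grauert property* if all Stein manifolds are good.

Let $\mathcal U=(U_0,\dots,U_m)$ be an open cover of $S$. The letters $I$ and $J$ will denote nonempty subsets of $\{0,\dots,m\}$. Put $U_I=\bigcap_{i\in I}U_i$. Let $\Delta\subset\mathbb R^{m+1}$ be the standard simplex, and $\Delta_I$ the face on which $t_i=0$ for all $i\notin I$. For $\mathcal F=\mathcal O$ or $\mathcal C$, the *homotopy limit* of the diagram $I\mapsto\mathcal F(U_I,X)$ is the subspace
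$$H_{\mathcal F}(\mathcal U)\subset\prod_I\mathcal C\big(\Delta_I,\mathcal F(U_I,X)\big)$$
of those families $(f_I)$ for which
$$f_J(t)=f_I(t)|U_J\qquad\text{whenever } I\subset J \text{ and } t\in\Delta_I .$$
There is a canonical map $c_{\mathcal F}:\mathcal F(S,X)\to H_{\mathcal F}(\mathcal U)$, sending $g$ to the family $f_I(t)=g|U_I$. The manifold $X$ satisfies *finite excision* if $c_{\mathcal O}$ is a weak equivalence for every finite cover of a Stein manifold by Stein open subsets.

This is the notion used in [9]. Indeed, the nerve of the poset of nonempty subsets of $I$ is the barycentric subdivision of $\Delta_I$, naturally in $I$. So by adjunction, the singular set of $H_{\mathcal F}(\mathcal U)$ is the Bousfield-Kan homotopy limit [1, XI.3.2] of the singular sets of the spaces $\mathcal F(U_I,X)$. As recalled in [9, §2], this agrees up to weak equivalence with the definition by fibrant models.

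We need the homotopy lemma [1, XI.5.6]: *a map between diagrams of Kan complexes that is a weak equivalence at each object induces a weak equivalence of homotopy limits.* It shows that $H_{\mathcal O}(\mathcal U)\to H_{\mathcal C}(\mathcal U)$ is a weak equivalence if every $U_I$ is good.

**2.1. Theorem** (Lárusson). *For a complex manifold $X$, the Oka-Grauert property and finite excision are equivalent.*

*Proof.* For a finite open cover $\mathcal U$ of a complex manifold $S$, consider the commuting square
$$\begin{array}{ccc}
\mathcal O(S,X)&\xrightarrow{\ c_{\mathcal O}\ }&H_{\mathcal O}(\mathcal U)\\
\downarrow&&\downarrow\\
\mathcal C(S,X)&\xrightarrow{\ c_{\mathcal C}\ }&H_{\mathcal C}(\mathcal U).
\end{array}$$
The bottom map is a homotopy equivalence by Proposition 3.1 below. The right-hand map is a weak equivalence if every $U_I$ is good. Therefore:

> (1) *If every $U_I$ is good, then $S$ is good if and only if $c_{\mathcal O}$ is a weak equivalence.*

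Suppose $X$ has the Oka-Grauert property. If $S$ and the $U_i$ are Stein, then $S$ and all the $U_I$ are Stein, hence good. So (1) gives finite excision.

For the converse, we first note two facts that hold for any $X$. A convex open set $B\subset\mathbb C^N$ is good: if $b\in B$, precomposition with the maps $z\mapsto(1-s)z+sb$, $0\le s\le1$, deformation retracts both $\mathcal O(B,X)$ and $\mathcal C(B,X)$ onto the space of constant maps. A disjoint union of good manifolds is good: its mapping spaces are the products of those of the pieces, and $\pi_0$ and the homotopy groups commute with products.

Now suppose $X$ satisfies finite excision. We claim the following.

> (2) *Let the Stein manifold $S$ be a closed complex submanifold of an open set $V\subset\mathbb C^N$. Suppose $V$ has an open cover $\mathcal W$ such that $S\cap B$ is good for every convex open set $B$ contained in a member of $\mathcal W$. Then $S$ is good.*

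By Lemma 3.2 below, $V=V_0\cup\dots\cup V_{2N}$, where each $V_j$ is a disjoint union of open cubes, each lying in a member of $\mathcal W$. Put $U_j=S\cap V_j$. Then every $U_I$ is a disjoint union of sets $S\cap B$, where $B$ is a finite intersection of these cubes. Each $S\cap B$ is good by assumption, and is Stein because it is a closed submanifold of the convex open set $B$. Thus every $U_I$ is good and Stein, and (2) follows from finite excision and (1).

We apply (2) twice. First let $S$ be a Stein open subset of $\mathbb C^n$, and take $V=S$ and $\mathcal W=\{S\}$. Since convex open sets are good, $S$ is good.

Next let $S$ be any Stein manifold. We may assume that $S$ is connected, of dimension $n$, and embed it as a closed submanifold of $V=\mathbb C^N$. Let $\mathcal W$ consist of the open sets $W\subset\mathbb C^N$ for which $S\cap W$ is empty or lies in a coordinate chart of $S$. These sets cover $\mathbb C^N$. If $B$ is a convex open subset of one of them, then $S\cap B$ is Stein and biholomorphic to an open subset of $\mathbb C^n$, so it is good by the first application. By (2), $S$ is good. ∎

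The holomorphic embedding in the last step is only a convenience. Embed $S$ topologically in some $\mathbb R^d$ instead. Lemma 3.2 then covers $S$ by $d+1$ open sets, each a disjoint union of chart domains. Applying the lemma again in each of these charts, we cover $S$ by $(d+1)(2n+1)$ open sets, each a disjoint union of coordinate cubes. These sets and their intersections are Stein, and their components lie in charts. So they are good by the first application of (2), and finite excision and (1) show that $S$ is good. Thus the theorem depends on no substantial result of complex analysis.

## 3. Partitions of unity and dyadic cubes

It remains to prove the two results used above. The first is excision for continuous maps.

**3.1. Proposition.** *For every finite open cover $\mathcal U$ of a manifold $S$, the map $c=c_{\mathcal C}:\mathcal C(S,X)\to H_{\mathcal C}(\mathcal U)$ is a homotopy equivalence.*

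*Proof.* Write $H=H_{\mathcal C}(\mathcal U)$ and $E=\bigcup_I\Delta_I\times U_I\subset\Delta\times S$. The spaces $\Delta_I$ and $U_I$ are locally compact Hausdorff, so the exponential law applies. It identifies a point of $H$ with a map $f:E\to X$ whose restriction to each $\Delta_I\times U_I$ is continuous, by $f(t,x)=f_I(t)(x)$. It also shows that a map $Z\to H$ is continuous if and only if all the associated maps $Z\times\Delta_I\times U_I\to X$ are. In particular, the evaluation maps $H\times\Delta_I\times U_I\to X$ are continuous. In this notation, $c(g)(t,x)=g(x)$.

Choose a partition of unity $\phi=(\phi_0,\dots,\phi_m):S\to\Delta$ with $\operatorname{supp}\phi_i\subset U_i$. For $f\in H$ and $s\in[0,1]$, set
$$r(f)(x)=f\big(\phi(x),x\big),\qquad f^s(t,x)=f\big((1-s)t+s\phi(x),\,x\big).$$

We check that these formulas are well defined and continuous. Let $x_0\in U_I$ and put $J=\{i:x_0\in U_i\}\supset I$. The set
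$$\Omega=U_J\setminus\bigcup_{i\notin J}\operatorname{supp}\phi_i$$
is an open neighbourhood of $x_0$, and $\phi(\Omega)\subset\Delta_J$. Hence, for $t\in\Delta_I$ and $x\in\Omega$, both formulas evaluate $f$ at points of the single set $\Delta_J\times U_J$. They are therefore jointly continuous in $(f,s,t,x)\in H\times[0,1]\times\Delta_I\times\Omega$.

Thus $r:H\to\mathcal C(S,X)$ is continuous, and so is the map $H\times[0,1]\to H$, $(f,s)\mapsto f^s$. Finally, $r\circ c=\mathrm{id}$, $f^0=f$ and $f^1=c(r(f))$. ∎

The second result is the covering lemma.

**3.2. Lemma.** *Let $\mathcal W$ be an open cover of an open set $V\subset\mathbb R^d$. Then $V=V_0\cup\dots\cup V_d$, where each $V_j$ is a disjoint union of open cubes, each contained in a member of $\mathcal W$.*

*Proof.* For $j=0,\dots,d$, a *$j$-cube* is a set of the form
$$j\sqrt2\,(1,\dots,1)+2^{-k}\big(a+(0,1)^d\big),\qquad a\in\mathbb Z^d,\quad k=0,1,2,\dots$$
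Let $V_j$ be the union of all $j$-cubes that lie in a member of $\mathcal W$. Any two $j$-cubes are nested or disjoint, and each lies in only finitely many others. So $V_j$ is the disjoint union of the maximal cubes among those defining it.

Let $x\in W\in\mathcal W$. The $d+1$ sets $j\sqrt2+\mathbb Q$ are pairwise disjoint, so one of them contains none of the $d$ coordinates of $x$. For this $j$ and every $k$, the point $x$ lies in a $j$-cube of side $2^{-k}$. When $k$ is large, that cube lies in $W$, so $x\in V_j$. ∎

## References

1. A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.
2. G. E. Bredon, *Topology and geometry*, Graduate Texts in Math. 139, Springer, 1993.
3. K. S. Brown and S. M. Gersten, *Algebraic K-theory as generalized sheaf cohomology*, in Algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973, 266–292.

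<!-- -->

5. J. M. Conde, *A note on dyadic coverings and nondoubling Calderón-Zygmund theory*, J. Math. Anal. Appl. 397 (2013), 785–790; arXiv:1201.3513.
6. D. Dugger and D. C. Isaksen, *Hypercovers in topology*, arXiv:math/0111287.
7. M. Gromov, *Oka's principle for holomorphic sections of elliptic bundles*, J. Amer. Math. Soc. 2 (1989), 851–897.
8. L. Hörmander, *An introduction to complex analysis in several variables*, 3rd ed., North-Holland, 1990.
9. F. Lárusson, *Excision for simplicial sheaves on the Stein site and Gromov's Oka principle*, Internat. J. Math. 14 (2003), 191–209; arXiv:math/0101103.
10. F. Lárusson, *Model structures and the Oka principle*, J. Pure Appl. Algebra 192 (2004), 203–223; arXiv:math/0303355.
11. T. Mei, *BMO is the intersection of two translates of dyadic BMO*, C. R. Math. Acad. Sci. Paris 336 (2003), 1003–1006.
12. P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965), 619–622.
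13. G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968), 105–112.
14. Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. 38 (1976), 89–100.
15. E. M. Stein, *Singular integrals and differentiability properties of functions*, Princeton University Press, 1970.
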